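\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\su}{\mathfrak{su}(1,1)}
\newcommand{\cA}{\mathcal{A}}

\title{Polynomial Recoupling Schemes of $\mathfrak{su}(1,1)$\\ and Multivariate Racah Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The pairs of coupling schemes of $n$ copies of $\su$ whose recoupling coefficients are orthogonal polynomials in the eigenvalues of the intermediate Casimir operators are classified. The classification holds for all $n\ge3$, all positive lowest weights and every total degree $N\ge2$. The coefficients are polynomials exactly when two leaves that are adjacent in the second coupling tree are separated by every inner edge of the first. The polynomials are given by a single explicit formula and are always orthogonal for Tratnik's Racah weight. As consequences, the families that are products of univariate Racah polynomials and the families with a polynomial dual are determined. For generic parameters, the family of Tratnik is the only one with both properties.
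\end{abstract}

\section{Introduction}\label{s1}

The recoupling of tensor products is one of the most direct links between representation theory and orthogonal polynomials. For three copies of $\su$ the recoupling coefficients are Racah polynomials. Post \cite{Post} showed that for four copies, and for suitable pairs of coupling schemes, they are the bivariate Racah polynomials of Tratnik \cite{Trat,GI}. In this work we determine, for any number of copies, all pairs of schemes for which the coefficients are orthogonal polynomials. Equivalently, we decide when the connection coefficients between two polyspherical separated bases of the superintegrable Hamiltonian
\begin{equation}\label{H}
H=-\Delta_{S^{n-1}}+\frac{a_1}{s_1^2}+\dots+\frac{a_n}{s_n^2},\qquad s_1^2+\dots+s_n^2=1,
\end{equation}
are orthogonal polynomials; see \cite{KMP,GV} for $n=4$.

Several cases are known. Iliev and Xu \cite{IX}, Iliev \cite{Iliev}, and De Bie and van de Vijver \cite{DV} obtained Tratnik's polynomials for every $n$, from two chain schemes related by a cyclic permutation. For other pairs the coefficients can be computed as sums of products of univariate Racah polynomials \cite{LV,IX,DIVV}, and Scarabotti \cite{Scar} found pairs for which a single product of $q$-Racah polynomials suffices. Such formulas do not decide polynomiality, as the case $n=4$ already shows. Genest and Vinet \cite{GV} observed that the $9j$ symbols divided by their vacuum coefficients are not polynomials. With a different normalizing factor the same symbols are the Griffiths polynomials of Racah type \cite{CFR,CFGRVZ}. A recent treatment of the case $n=4$ is \cite{CPV}. We know of no earlier criterion for general $n$.

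We regard a coupling scheme as a trivalent tree with $n+1$ leaves, one of which stands for the total representation. Our main result, Theorem~\ref{main}, says that the expansion of the basis of a scheme $T'$ in the basis of a scheme $T$ is polynomial if and only if two leaves that are adjacent in $T'$ are separated by every inner edge of $T$. It also says which basis vectors can serve as the vacuum, which accounts for both observations on $9j$ symbols. No genericity is assumed. Theorem~\ref{formula} gives all the polynomials explicitly, with their weight and norms.

Section~\ref{s2} sets up a model of the multiplicity space that is symmetric in the $n+1$ leaves. Section~\ref{s3} contains the classification and the explicit formula. It also shows that, for generic parameters, allowing higher degrees produces no further families. Section~\ref{s4} treats product formulas, duality, and the structure that remains for an arbitrary pair. Section~\ref{s5} lists some open questions.

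\section{Background}\label{s2}

\subsection{Positive discrete series representations of $\su$}

Fix $n\ge3$ and $N\ge2$. The representation of lowest weight $\nu_i>0$ acts on $\C[t_i]$ by
\[
K_+=t_i,\qquad K_0=E_i+\nu_i,\qquad K_-=\Delta_i,
\]
where $E_i=t_i\partial_i$, $\Delta_i=t_i\partial_i^2+b_i\partial_i$ and $b_i=2\nu_i$. For a set $S$ of indices, $t_S$, $b_S$, $E_S$ and $\Delta_S$ denote sums over $S$. The intermediate Casimir operator of $S$ is $Q^{(S)}=L_S+\frac14b_S(b_S-2)$, where
\begin{align}
L_S&=E_S(E_S+b_S-1)-t_S\Delta_S=\sum_{\{i,j\}\subset S}L_{ij},\label{LS}\\
L_{ij}&=2E_iE_j+b_jE_i+b_iE_j-t_j\Delta_i-t_i\Delta_j\label{Lij1}\\
&=-t_it_j(\partial_i-\partial_j)^2+(b_jt_i-b_it_j)(\partial_i-\partial_j).\label{Lij2}
\end{align}
Let $\C[S]_d$ be the space of homogeneous polynomials of degree $d$ in the $t_i$, $i\in S$. Let $H_d(S)$ be the kernel of $\Delta_S$ in it; we call its elements harmonic. The multiplicity space of the representation of lowest weight $\nu_1+\dots+\nu_n+N$ is $M=H_N(\{1,\dots,n\})$.

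Put $I=\{0,1,\dots,n\}$ and define $b_0$ by $b_I=2-2N$. We shall use only that
\begin{equation}\label{adm}
b_S\notin\{0,-1,\dots,2-2N\}\qquad\text{for all }\varnothing\ne S\subsetneq I.
\end{equation}
This holds when $\nu_1,\dots,\nu_n>0$, since then $b_S>0$ if $0\notin S$ and $b_S<2-2N$ if $0\in S$. From now on we allow any complex parameters with $b_I=2-2N$ that satisfy \eqref{adm}, and call them \emph{admissible}.

For $h\in H_\ell(S)$ we have $\Delta_S(t_S^jh)=j(j-1+2\ell+b_S)t_S^{j-1}h$. Hence, for $\varnothing\neq S\subsetneq I$ and $d\le N$,
\begin{equation}\label{fischer}
\C[S]_d=\bigoplus_{\ell=0}^d t_S^{d-\ell}H_\ell(S),
\end{equation}
and $L_S$ acts on the summands by the distinct numbers $\lambda_S(\ell)=\ell(\ell+b_S-1)$. An eigenvector of $L_S$ with eigenvalue $\lambda_S(\ell)$ is said to have \emph{level} $\ell_S=\ell$. We write $[f]$ for the component of $f\in\C[S]_d$ in $H_d(S)$. It vanishes exactly when $t_S$ divides $f$.

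\subsection{A model symmetric in $n+1$ indices}

The commutator $[\Delta_I,t_I]=2E_I+b_I$ vanishes in degree $N-1$. So the equation $\Delta_If=0$ makes sense for $f\in\C[I]_N/(t_I)$, that is, for polynomials of degree $N$ on the hyperplane $t_I=0$. Choose any $\rho\in I$, called the \emph{root}. Eliminating $t_\rho$ identifies the space of solutions with $H_N(I\setminus\rho)$. For $\rho=0$ this is $M$, and we denote the space of solutions by $M$ as well. By \eqref{fischer}, restriction to $t_\rho=0$ gives a second identification
\[
M\cong\C[I\setminus\rho]_N/(t_{I\setminus\rho}),
\]
which we call the \emph{reduced model at $\rho$}. The symmetry in the $n+1$ indices extends that of the Rankin--Cohen brackets \cite{Zag}. For $n=4$ it appears as a symmetry of the Racah algebra in \cite{CFR}.

Every $L_S$ acts on $M$. If $\rho\notin S$, it acts by \eqref{LS} in both descriptions. On $M$ we have $L_I=N(1-N)$ and $L_{I\setminus\rho}=N(1-N-b_\rho)$, so
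\begin{equation}\label{row}
\sum_{j\ne\rho}L_{\rho j}=Nb_\rho\qquad(\rho\in I).
\end{equation}
Sum this over $\rho\in S$ and over $\rho\in S^c=I\setminus S$, and subtract. The result is
\begin{equation}\label{compl}
L_S=L_{S^c}+\lambda_S(N).
\end{equation}
Since $\lambda_S(\ell)=\lambda_{S^c}(N-\ell)+\lambda_S(N)$, it follows that $\ell_S+\ell_{S^c}=N$.

Each root defines a symmetric bilinear form on $M=H_N(I\setminus\rho)$, by
\[
\langle t^\mu,t^{\mu'}\rangle=\delta_{\mu\mu'}\prod_i\mu_i!\,(b_i)_{\mu_i}.
\]
For this form $t_i$ and $\Delta_i$ are adjoint, so all the $L_S$ are symmetric. For $\rho=0$ and $\nu_i>0$ it gives the unitary structure.

\subsection{Coupling schemes and their bases}

A \emph{coupling scheme} is a tree $T$ with set of leaves $I$ whose other nodes, called vertices, are trivalent. It has $n-1$ vertices and $n-2$ inner edges. An inner edge splits $I$ into two \emph{sides}, and a vertex splits $I$ into three \emph{branches}. A \emph{cherry} is a pair of leaves attached to the same vertex. Every side contains a cherry, so $T$ has at least two disjoint cherries.

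A \emph{labelling} $k$ assigns to the vertices nonnegative integers $k_v$ with sum $N$. We write $\ell_S(k)$ for the sum of the labels on the side $S$. The bases are built from the homogeneous Jacobi polynomials
\[
J_d^{(p,q)}(s,t)=\sum_{j=0}^d(-1)^j\binom dj(p+d-j)_j\,(q+j)_{d-j}\,s^{d-j}t^j,
\]
which satisfy $J_d^{(p,q)}(1,0)=(q)_d$ and $J_d^{(p,q)}(1,-1)=(p+q+d-1)_d$. Choose a root. At a vertex $v$ let $A,A'$ be the two branches not containing the root. Put $p_v=b_A+2\ell_A(k)$ and $q_v=b_{A'}+2\ell_{A'}(k)$, with $\ell_A=0$ for a single leaf. Then
\begin{equation}\label{basis}
e_k=\prod_vJ_{k_v}^{(p_v,q_v)}(t_A,t_{A'})
\end{equation}
is the usual tree basis \cite{Ros,LV}. The part of the product below any vertex is harmonic, so $e_k\in M$ has level $\ell_S(k)$ for each side $S$. The identity $\langle t_A^jh,t_A^jh\rangle=j!\,(b_A+2\ell)_j\langle h,h\rangle$ for $h\in H_\ell(A)$ and the Chu--Vandermonde sum give
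\begin{equation}\label{norm}
\langle e_k,e_k\rangle=\prod_vk_v!\,(p_v)_{k_v}(q_v)_{k_v}(p_v+q_v+k_v-1)_{k_v},
\end{equation}
which is nonzero by \eqref{adm}. There are $\binom{N+n-2}{n-2}=\dim M$ labellings, and they have distinct levels. So the $e_k$ form a joint eigenbasis of the $L_S$. Up to scalars it does not depend on the root, and it is orthogonal for each of the forms above.

Choose one side $S$ of each inner edge of $T$; by \eqref{compl} the choice only shifts $L_S$ by a constant. Let $\Pi_d$ be the space of polynomials of total degree at most $d$ in the $n-2$ variables $X_S$. Put $X_S(k)=\lambda_S(\ell_S(k))$, and let $P(L)$ be the operator obtained from a polynomial $P$ by $X_S\mapsto L_S$.

\begin{lemma}\label{interp}
No nonzero element of $\Pi_N$ vanishes at all the points $X(k)$.
\end{lemma}

\begin{proof}
We prove this for arbitrary injective functions $\lambda_S$ on $\{0,\dots,N\}$, by induction on $N$ and on the number of inner edges. If either is zero, the polynomial is constant. Otherwise take all sides away from a root, and let one of them, $D$, be a cherry with vertex $v$. Suppose $P\in\Pi_N$ vanishes at every $X(k)$.

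The labellings with $k_v=0$ are those of the tree in which $D$ is contracted to a leaf. By induction $P=(X_D-\lambda_D(0))P_1$ with $P_1\in\Pi_{N-1}$. Then $P_1$ vanishes at the points with $k_v\ge1$. These are the points for the labellings of sum $N-1$, with $\lambda_S(\ell)$ replaced by $\lambda_S(\ell+1)$ for $S\supset D$. So $P_1=0$.
\end{proof}

\section{$n$ products of $\su$ and multivariate Racah polynomials}\label{s3}

Let $T$ and $T'$ be two schemes, with bases $e_k$ and $e'_y$. The recoupling coefficients are defined by
\[
e'_y=\sum_kU(y,k)\,e_k.
\]

\begin{definition}\label{def}
The pair $(T,T')$ is \emph{polynomial} if $U(y,k)=g(k)P_y(X(k))$ for a function $g$ and polynomials $P_y$ such that, for each $d\le N$, the $P_y$ of degree at most $d$ form a basis of $\Pi_d$. The labelling $y^\circ$ for which $P_{y^\circ}$ is constant is called the \emph{vacuum}.
\end{definition}

The definition does not depend on the normalization of the bases. Since both bases are orthogonal, it says that the $P_y$ are a system of discrete orthogonal polynomials in the usual sense. Let $\cA=\{P(L):P\in\Pi_1\}$.

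\begin{theorem}\label{main}
Let $n\ge3$ and $N\ge2$, and let the parameters be admissible; for instance, let $\nu_1,\dots,\nu_n$ be any positive numbers. For schemes $T,T'$ and a labelling $y^\circ$ of $T'$ the following are equivalent.
\begin{itemize}
\item[(i)] The pair $(T,T')$ is polynomial with vacuum $y^\circ$.
\item[(ii)] No coefficient $U(y^\circ,k)$ vanishes, and $\cA e'_{y^\circ}$ is spanned by some of the vectors $e'_y$.
\item[(iii)] $T'$ has a cherry $\{\alpha,\omega\}$ whose two leaves are separated by every inner edge of $T$, and $y^\circ$ puts the label $N$ on the vertex of this cherry.
\end{itemize}
\end{theorem}

Condition (ii) is the part of (i) in degrees $0$ and $1$. So (i) implies (ii), because $U$ is invertible and $g$ therefore has no zeros. We prove (iii)$\Rightarrow$(i) in Section~\ref{s31} and (ii)$\Rightarrow$(iii) in Section~\ref{s32}. The bound $N\ge2$ is needed, since for $N=1$ every row without zeros is a vacuum.

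\subsection{The polynomials and their weight}\label{s31}

Assume (iii). All vertices of $T$ then lie on the path from $\alpha$ to $\omega$. Rename the other leaves $1,\dots,m$ in their order along this path, so that $m=n-1$. Let $k_r$ be the label at the vertex carrying the leaf $r$, and put
\begin{gather*}
x_r=k_1+\dots+k_r,\qquad \beta_r=b_\alpha+b_1+\dots+b_r,\qquad B=b_1+\dots+b_m,\\
\lambda_r(x)=x(x+\beta_r-1),\qquad X_r=\lambda_r(x_r).
\end{gather*}
Thus $X_r$ corresponds to the operator $L_{\{\alpha,1,\dots,r\}}$. The variables are $X_1,\dots,X_{m-1}$, while $X_0=0$ and $X_m=\lambda_m(N)$ are constants.

Removing the cherry $\{\alpha,\omega\}$ from $T'$ leaves an arbitrary rooted binary tree $\tau$ with leaves $1,\dots,m$. A labelling of $T'$ is the same as a labelling $y$ of $\tau$ with sum $|y|\le N$, and $y^\circ=0$. Let $h_y\in H_{|y|}(\{1,\dots,m\})$ be the product \eqref{basis} over the vertices of $\tau$. Put $u_r=t_1+\dots+t_r$ and define a linear map $\Phi$ on $\C[t_1,\dots,t_m]$ by
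\begin{equation}\label{Phi}
\Phi(u_{r_1}\cdots u_{r_d})=\prod_{j=1}^d\big(X_{r_j}-\lambda_{r_j}(j-1)\big),\qquad r_1\le\dots\le r_d.
\end{equation}
This is a discrete multivariate relative of Koornwinder's transform of Jacobi polynomials into Wilson polynomials \cite{Koo}.

\begin{theorem}\label{formula}
Under {\rm(iii)} the pair $(T,T')$ is polynomial. Up to normalization $P_y=\Phi(h_y)$, and this polynomial has degree $d=|y|$. We have $\sum_kw(k)P_y(X(k))P_{y'}(X(k))=\sigma_y\delta_{yy'}$, where
\begin{align}
w(k)&=\frac{N!\,(b_\alpha)_N(N+\beta_m-1)_N}{(B)_N}\prod_{r=1}^m\frac{(b_r)_{k_r}}{k_r!\,(\beta_{r-1}+2x_{r-1})_{k_r}(\beta_r+x_{r-1}+x_r-1)_{k_r}},\label{weight}\\
\sigma_y&=\langle h_y,h_y\rangle\,(-N)_d\,(1-N-b_\alpha)_d\,(N+\beta_m-1)_d\,\frac{(B+2d)_{N-d}}{(B)_N},\label{sigma}
\end{align}
and $\langle h_y,h_y\rangle$ is the product \eqref{norm} over the vertices of $\tau$.
\end{theorem}

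The weight does not depend on $\tau$ and is Tratnik's Racah weight. For positive $\nu_i$ and orthonormal bases with suitable signs, the recoupling coefficients are therefore $\sqrt{w(k)/\sigma_y}\,P_y(X(k))$.

\begin{proof}
Work in the reduced model at $\alpha$, where $u_m+t_\omega=0$. There
\begin{equation}\label{vy}
e'_y=h_y\,J_{N-d}^{(B+2d,\,b_\omega)}(u_m,t_\omega)=(b_\alpha)_{N-d}\,v_y,\qquad v_y=h_y\,t_\omega^{N-d}.
\end{equation}
Let $f$ be homogeneous of degree $d<N$ in $t_1,\dots,t_r$, and let $R=\{r+1,\dots,m,\omega\}$. By \eqref{compl}, $L_{\{\alpha,1,\dots,r\}}=L_R+\lambda_r(N)$. On $ft_\omega^{N-d}$ the operator $E_R$ acts as $N-d$, and $\Delta_R$ acts only on the power of $t_\omega$. Also $t_R=-u_r$. So \eqref{LS} gives
\begin{equation}\label{raise}
\big(L_{\{\alpha,1,\dots,r\}}-\lambda_r(d)\big)\,ft_\omega^{N-d}=\gamma_d\,u_rf\,t_\omega^{N-d-1},\qquad \gamma_d=(N-d)(N-d-1+b_\omega)\ne0.
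\end{equation}
Apply this successively with $r=r_1,\dots,r_d$, starting from $v_0=t_\omega^N$. By linearity,
\begin{equation}\label{Pv}
P_y(L)\,v_0=\gamma_0\cdots\gamma_{d-1}\,v_y,\qquad P_y=\Phi(h_y)\in\Pi_d.
\end{equation}
Taking coordinates in the basis $e_k$ shows that $U(y,k)$ is a nonzero multiple, depending only on $y$, of $U(0,k)P_y(X(k))$. The vectors $v_y$ with $|y|\le d$ are independent, and there are $\binom{d+m-1}{m-1}=\dim\Pi_d$ of them. So the corresponding $P_y$ form a basis of $\Pi_d$, and $\deg P_y=|y|$.

For any root put $w(k)=\langle e_k,v_0\rangle^2/(\langle e_k,e_k\rangle\langle v_0,v_0\rangle)$. This equals $U(0,k)\,U^{-1}(k,0)$, so it does not depend on the root. We have
\[
\sum_kw(k)P_y(X(k))P_{y'}(X(k))=\frac{\langle P_y(L)v_0,P_{y'}(L)v_0\rangle}{\langle v_0,v_0\rangle}.
\]
Take the root $\alpha$. By \eqref{Pv} the right side vanishes for $y\neq y'$. By \eqref{vy} and \eqref{norm},
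\[
\langle v_y,v_y\rangle=(-1)^{N-d}\langle h_y,h_y\rangle\,\frac{(N-d)!\,(B+2d)_{N-d}(b_\omega)_{N-d}}{(b_\alpha)_{N-d}}.
\]
Together with $b_\omega=2-2N-\beta_m$, this gives \eqref{sigma}.

Now take the root $\omega$, so that
\[
e_k=\prod_{r=1}^mJ_{k_r}^{(\beta_{r-1}+2x_{r-1},\,b_r)}(t_\alpha+u_{r-1},t_r),\qquad e'_0=J_N^{(b_\alpha,B)}(t_\alpha,u_m).
\]
Evaluation at $t_\alpha=1$, $t_1=\dots=t_m=0$ kills every $e'_y$ with $y\ne0$, so it is proportional to $\langle e'_0,\cdot\rangle$. Its values on $e_k$ and $e'_0$ are $\prod_r(b_r)_{k_r}$ and $(B)_N$. With \eqref{norm} this gives \eqref{weight}.
\end{proof}

\subsection{Necessity of the condition on the trees}\label{s32}

Write $e=e'_{y^\circ}$, and assume that no $U(y^\circ,k)$ vanishes. For a cherry $\{i,j\}$ of $T$, let $\varepsilon(f)$ be the value of $f\in M$ at the point where $t_i=1$, $t_j=-1$ and all other variables are zero.

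\begin{lemma}\label{eval}
We have $\varepsilon(e)\ne0$. If a side $D$ of $T'$ contains both $i$ and $j$, then $\ell_D(y^\circ)=N$.
\end{lemma}

\begin{proof}
In the reduced model at any $\rho\notin\{i,j\}$ it is clear that $\varepsilon\ne0$. If $S\supset\{i,j\}$, then $t_S=0$ at the point, and the variables outside $S$ vanish there. So \eqref{LS} gives $\varepsilon\circ L_S=\lambda_S(N)\varepsilon$. Every inner edge of $T$ has such a side, so $\varepsilon$ is a nonzero multiple of a coordinate functional of the basis $e_k$. Hence $\varepsilon(e)\ne0$. The second claim follows by applying $\varepsilon$ to $L_De$.
\end{proof}

We next describe how the $L_{ij}$ change the level of a side $D$ of $T'$. Choose a root $\rho\notin D$ and put $R=D^c\setminus\rho$. In the reduced model at $\rho$ we have $t_D=-t_R$, so \eqref{fischer} gives
\begin{equation}\label{cut}
M=\bigoplus_{\ell=0}^NH_\ell(D)\otimes\C[R]_{N-\ell}.
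\end{equation}
The summands are the spaces of level $\ell_D=\ell$. By \eqref{basis}, $e=\xi\otimes\eta$ is a pure tensor in one of them.

Let $W_D=\C^D/\C(1,\dots,1)$, and let $\delta_i\in W_D$ be the image of the $i$th unit vector. To an expression $Y=c+\sum_{\{i,j\}}c_{ij}L_{ij}$, and in particular to each element of $\cA$, attach the tensor
\[
c_D(Y)=\sum_{i\in D,\ j\notin D}c_{ij}\,\delta_i\otimes\delta_j\in W_D\otimes W_{D^c}.
\]
We represent the elements $z\in W_{D^c}$ by vectors with $z_\rho=0$.

\begin{lemma}\label{shift}
We have $Y=Y^-+Y^0+Y^+$, where the three terms change $\ell_D$ by $-1$, $0$ and $1$. If $c_D(Y)=0$, then $Y^\pm=0$. Moreover $Y^+e=0$ if and only if $c_D(Y)\in W_D\otimes K_D$, where
\[
K_D=\Big\{z\in W_{D^c}:\ \sum_{j\in R}z_j\Delta_j\eta=0\Big\}.
\]
In particular $K_D$ does not depend on $\rho$.
\end{lemma}

\begin{proof}
Use \eqref{row} to eliminate all the $L_{i\rho}$ from $Y$. This replaces $c_{ij}$ by $c_{ij}-c_{i\rho}-c_{j\rho}$ and does not change $c_D(Y)$. Terms with $i,j\in D$ or $i,j\in R$ preserve $\ell_D$. For $i\in D$ and $j\in R$, only the last term of \eqref{Lij1} raises the degree in the variables of $D$. A polynomial of degree $\ell$ in these variables has components of level at most $\ell$. So $Y$ raises the level by at most one, and on a pure tensor of level less than $N$,
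\begin{equation}\label{plus}
Y^+(\xi\otimes\eta)=-\sum_{i\in D,\ j\in R}c_{ij}\,[t_i\xi]\otimes\Delta_j\eta .
\end{equation}
The polynomial ring in the variables of $D$, taken modulo $t_D$, is a domain. Hence $\delta_i\mapsto[t_i\xi]$ is injective on $W_D$, and the criterion for $Y^+e=0$ follows. At level $N$ it is trivial, as $\eta$ is constant. The statements on lowering follow by exchanging $D$ and $D^c$.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}$\Rightarrow${\rm(iii)}]
By (ii), the space $\cA e$ contains the level components of each of its vectors, for all sides of $T'$.

\emph{Step 1: $y^\circ$ is concentrated at one vertex.} Otherwise some side $D$ of $T'$ has $0<\ell<N$, where $\ell=\ell_D(y^\circ)$. Take a cherry $\{i,j\}$ of $T$. By Lemma~\ref{eval} we may assume $i\in D$ and $j\notin D$. Choose $\rho\notin D\cup\{j\}$. As $\varepsilon(e)\ne0$, the monomial $t_j^{N-\ell}$ occurs in $\eta$. So $t_j^{N-\ell-1}$ occurs in $\Delta_j\eta$, by \eqref{adm}. Thus $\delta_j\notin K_D$, and by symmetry $\delta_i\notin K_{D^c}$.

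Since $L_{ij}\in\cA$, there is $Y\in\cA$ with $Ye=L_{ij}^+e$. Then $Y^-e=0$ and $(L_{ij}-Y)^+e=0$. Lemma~\ref{shift}, applied to $D^c$ and to $D$, gives
\[
\delta_i\otimes\delta_j=c_D(Y)+c_D(L_{ij}-Y)\in K_{D^c}\otimes W_{D^c}+W_D\otimes K_D.
\]
But $\delta_i\otimes\delta_j$ has a nonzero image in $(W_D/K_{D^c})\otimes(W_{D^c}/K_D)$. This is a contradiction.

Let $v$ be the vertex with label $N$, and let $D_1,D_2,D_3$ be its branches. All three have level $0$. By Lemma~\ref{eval}, no cherry of $T$ lies inside a branch. With a root in $D_3$, we may take $e=J(t_{D_1},t_{D_2})$, where $J=J_N^{(b_{D_1},b_{D_2})}$. Note that $\kappa=J(1,-1)\ne0$.

\emph{Step 2: $K_D=0$ for every branch $D$ with at least two leaves.} Say $D=D_1$, and take $\rho\in D_3$. Then $\xi=1$ and $\eta=J(-s-s',s)$, where $s=t_{D_2}$ and $s'=t_{D_3\setminus\rho}$. The coefficient of $s^N$ in $\eta$ is $\pm\kappa$, so $\partial_s^2\eta\ne0$.

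Let $z\in K_D$ and $j,j'\in D_2$. Applying $\partial_j-\partial_{j'}$ to the equation that defines $K_D$ gives $(z_j-z_{j'})\partial_s^2\eta=0$. So $z$ is constant on $D_2$. Taking the root in $D_2$ shows that $z$ is also constant on $D_3$. Hence we may take $z=0$ on $D_3$ and $z=z_*$ on $D_2$, and then $z_*(s\partial_s^2+b_{D_2}\partial_s)\eta=0$. The coefficient of $s^{N-1}$ gives $z_*=0$.

By Lemma~\ref{shift} and \eqref{plus}, this has two consequences for $Y\in\cA$ and such a branch $D$.
\begin{itemize}
\item[(a)] If $Ye$ has $\ell_D=0$, then $c_D(Y)=0$, so $Y$ preserves $\ell_D$.
\item[(b)] If $Y^+e\in[t_i]\otimes\C[R]_{N-1}$, then $c_D(Y)\in\delta_i\otimes W_{D^c}$. So $Y^+$ maps all vectors with $\ell_D=0$ into $[t_i]\otimes\C[R]_{N-1}$.
\end{itemize}
For a branch consisting of one leaf, $\ell_D$ is always $0$.

\emph{Step 3: two branches are single leaves.} Suppose that at most one is. Some cherry $\{i,j\}$ of $T$ avoids that leaf. After renumbering, $i\in D_1$, $j\in D_2$ and $|D_1|,|D_2|\ge2$. Take a root in $D_3$ and write $s_1=t_{D_1}$, $s_2=t_{D_2}$ and $\partial=\partial_{s_1}-\partial_{s_2}$. Substitute
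\[
t_i=[t_i]+\frac{b_i}{b_{D_1}}s_1,\qquad t_j=[t_j]+\frac{b_j}{b_{D_2}}s_2
\]
in \eqref{Lij2}. The components of $L_{ij}e$ with $(\ell_{D_1},\ell_{D_2})=(1,0)$, $(0,1)$ and $(1,1)$ are
\begin{gather*}
f_1=\frac{b_j}{b_{D_2}}[t_i]\big(b_{D_2}\partial J-s_2\partial^2J\big),\qquad
f_2=-\frac{b_i}{b_{D_1}}[t_j]\big(b_{D_1}\partial J+s_1\partial^2J\big),\\
f_3=-[t_i][t_j]\,\partial^2J .
\end{gather*}
They all have $\ell_{D_3}=0$, since $L_{ij}$ commutes with $L_{D_1\cup D_2}$. To see that they are nonzero, set the variables of $D_3$ equal to zero and put $s_1=-s_2=1$. The last factors become $\kappa N(N-1+b_{D_2})$, $\kappa N(N-1+b_{D_1})$ and $\kappa N(N-1)$, none of which vanishes.

Choose $Y_1,Y_2,Y_3\in\cA$ with $Y_ae=f_a$. Neither $Y_1$ nor $Y_2$ is constant. By (a), $Y_1$ preserves $\ell_{D_2}$ and $\ell_{D_3}$, while $Y_2$ preserves $\ell_{D_1}$ and $\ell_{D_3}$. As $Y_1$ and $Y_2$ commute, the vector
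\[
f=Y_1f_2=Y_2f_1
\]
has levels $(1,1,0)$ for $(D_1,D_2,D_3)$. By \eqref{basis}, the space with these levels is
\[
H_1(D_1)\otimes H_1(D_2)\cdot J_{N-2}^{(b_{D_1}+2,\,b_{D_2}+2)}(s_1,s_2).
\]
By (b), the factor of $f=Y_1f_2$ in $H_1(D_1)$ is $[t_i]$, and the factor of $f=Y_2f_1$ in $H_1(D_2)$ is $[t_j]$. The same is true of $f_3\neq0$. Hence $(Y_1Y_2-cY_3)e=0$ for some scalar $c$. Since $e$ has no zero coordinate, a polynomial of degree exactly $2$ vanishes at all points $X(k)$. As $N\ge2$, this contradicts Lemma~\ref{interp}.

So $v$ carries a cherry $\{\alpha,\omega\}$ of $T'$. If an inner edge of $T$ did not separate $\alpha$ from $\omega$, one of its sides would lie in the third branch of $v$. That side contains a cherry of $T$, which was excluded after Step 1. This proves (iii).
\end{proof}

\subsection{Polynomials of higher degree}

One may ask whether further families appear if the degree condition in Definition~\ref{def} is relaxed. For generic parameters the answer is no, because the degrees must then grow with $N$. Call two labellings of $T'$ \emph{neighbours} if their levels differ by at most one on every side.

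\begin{theorem}\label{blowup}
Fix $T$, $T'$, $N$ and a labelling $y^\circ$ for which {\rm(iii)} fails. For all admissible parameters outside a proper algebraic subset, either some $U(y^\circ,k)$ vanishes, or there is a neighbour $y$ of $y^\circ$ such that $U(y,k)/U(y^\circ,k)$ is not a polynomial in $X(k)$ of degree at most $N/2$.
\end{theorem}

\begin{proof}
Let $\Sigma$ be the set of admissible parameters for which both alternatives fail. The $U(y,k)$ are rational in the parameters, so $\Sigma$ is constructible. Suppose it is Zariski dense. It then contains a nonempty open set. For a cherry $\{i,j\}$ of $T$ we can therefore find $b,\tilde b\in\Sigma$ with $\tilde b_i=b_i+1$, $\tilde b_j=b_j-1$ and all other parameters equal. Tildes will refer to $\tilde b$. Put
\[
G=t_j(\partial_i-\partial_j)+1-b_j,\qquad \tilde G=t_i(\partial_j-\partial_i)+1-\tilde b_i .
\]
These operators preserve degrees and commute with $t_i+t_j$. A computation on monomials gives
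\[
G(\Delta_i+\Delta_j)=(\tilde\Delta_i+\tilde\Delta_j)G,\qquad \tilde GG=L_{ij}+b_i(b_j-1),
\]
and the first identity also holds with $(G,b,\tilde b)$ replaced by $(\tilde G,\tilde b,b)$. So $G\colon M\to\tilde M$ and $\tilde G\colon\tilde M\to M$ intertwine the operators $L_S$ with $S\supset\{i,j\}$. Each inner edge of $T$ has such a side.

Let $D$ be a side of $T'$ that contains exactly one of $i$ and $j$, and use \eqref{cut} with a root outside $D\cup\{i,j\}$. If $i\in D$, then $G$ does not raise the degree in the variables of $D$, so it does not raise $\ell_D$. If $j\in D$, then $G$ raises $\ell_D$ by at most one. For $e=\xi\otimes\eta$ of level less than $N$, the raised component of $Ge$ is then
\begin{equation}\label{Gplus}
[t_j\xi]\otimes\partial_i\eta ,
\end{equation}
and this is nonzero because $\varepsilon(e)\ne0$. The same statements hold for $\tilde G$, with $i$ and $j$ exchanged.

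Thus $Ge$ and $\tilde G\tilde e$ involve only neighbours of $y^\circ$. By the definition of $\Sigma$, we have $Ge=P(L)\tilde e$ and $\tilde G\tilde e=\tilde P(L)e$ with $\deg P,\deg\tilde P\le N/2$. Lemma~\ref{interp} gives the polynomial identity
\[
P\tilde P=X_{\{i,j\}}+b_i(b_j-1).
\]
So one factor is constant, say $P$. Then $Ge$ has no raised component. By \eqref{Gplus} and Lemma~\ref{eval}, every side of $T'$ that contains $j$ has level $N$. This means that $y^\circ$ is concentrated at the vertex $v$ of $T'$ adjacent to $j$. If $\tilde P$ is constant, the same holds with $i$ in place of $j$.

We have shown that $y^\circ$ is concentrated at a vertex $v$ and that every cherry of $T$ contains a leaf adjacent to $v$. As $T$ has two disjoint cherries, $v$ carries a cherry $\{\alpha,\omega\}$ of $T'$. Every side of $T$ contains a cherry of $T$, and so contains $\alpha$ or $\omega$. This is (iii), contrary to the hypothesis.
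\end{proof}

\section{Some consequences of the model}\label{s4}

Theorem~\ref{main} makes the polynomial pairs easy to count. A scheme $T$ with three or more cherries belongs to none. For $n\geq4$, a scheme $T$ with exactly two cherries has four choices of $\{\alpha,\omega\}$. Each is a cherry of $(2n-5)!!$ schemes, and two of them can occur together only if they are disjoint. So exactly
\[
4\,(2n-5)!!-2\,(2n-7)!!
\]
of the $(2n-3)!!$ schemes $T'$ form a polynomial pair with $T$. For $n=4$ these are all ten schemes that share no inner edge with $T$. For $n=5$ they are $54$ of the $105$ schemes.

\subsection{Products of univariate Racah polynomials}

We keep the notation of Section~\ref{s31}. Call $\tau$ an \emph{interval tree} if the leaves below each vertex form an interval of $\{1,\dots,m\}$. Part (a) below is of the kind provided by the tree method \cite{Scar}, and we derive it directly from \eqref{Phi}. Part (b) is its converse.

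\begin{theorem}\label{product}
{\rm(a)} Let $\tau$ be an interval tree. Consider a vertex $v$ with label $d$ and branches $\{l+1,\dots,r\}$ and $\{r+1,\dots,s\}$, whose levels are $d_1$ and $d_2$. Put
\[
p=\beta_r-\beta_l+2d_1,\qquad q=\beta_s-\beta_r+2d_2,\qquad z=x_l+d_1,\qquad z'=z+d_2 .
\]
Then $P_y=\pm\prod_v\mathcal R_v$, where
\[
\mathcal R_v=(p)_d(z'-x_s)_d(z'+x_s+\beta_s-1)_d\;
{}_4F_3\!\left[\begin{matrix}-d,\ d+p+q-1,\ z-x_r,\ z+x_r+\beta_r-1\\ p,\ z'-x_s,\ z'+x_s+\beta_s-1\end{matrix};1\right]
\]
is a polynomial of degree $d$ in $X_l$, $X_r$ and $X_s$.

{\rm(b)} If $\tau$ is not an interval tree, there is a labelling $y$, equal to $1$ at two vertices and $0$ at the others, with the following property. For fixed $b_\alpha,b_1,\dots,b_m$, the quadratic $P_y$ is irreducible for all but at most two values of $N$.
\end{theorem}

\begin{proof}
(a) Introduce a further variable $u_0$, with $t_r=u_r-u_{r-1}$. For $\zeta\in\C$ and $0\le r_1\le\dots\le r_d$ put
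\[
\Phi_\zeta(u_{r_1}\cdots u_{r_d})=\prod_{j=1}^d\big(X_{r_j}-\lambda_{r_j}(\zeta+j-1)\big).
\]
Since $X_0=\lambda_0(0)$, the map $\Phi_0$ agrees with $\Phi$ on polynomials in the $t_r$. If $f$ is homogeneous in $u_0,\dots,u_r$ and $f'$ involves only $u_r,\dots,u_m$, then
\begin{equation}\label{mult}
\Phi_\zeta(ff')=\Phi_\zeta(f)\,\Phi_{\zeta+\deg f}(f').
\end{equation}
We have $\lambda_r(\zeta+j)-\lambda_r(\zeta+j-1)=2\zeta+2(j-1)+\beta_r$. Telescoping the product therefore gives $\Phi_\zeta-\Phi_{\zeta+1}=\Phi_{\zeta+1}\circ\mathcal D$, where
\[
\mathcal D=\sum_{a}(2\zeta+\beta_a)\partial_{u_a}+\sum_{a,a'}u_{\min(a,a')}\partial_{u_a}\partial_{u_{a'}} .
\]
On polynomials in the $t_r$, the sum $\sum_{a\ge r}\partial_{u_a}$ equals $\partial_r$ for $r\ge1$ and vanishes for $r=0$. So $\mathcal D=\Delta_{\{1,\dots,m\}}$ on them. For harmonic $h$, the polynomial $\zeta\mapsto\Phi_\zeta(h)$ is thus periodic, and hence constant.

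The part of $h_y$ at and below $v$ is $h=J_d^{(p,q)}(u_r-u_l,u_s-u_r)\,h_1h_2$. Here $h_1$ and $h_2$ are harmonic and involve $u_l,\dots,u_r$ and $u_r,\dots,u_s$ respectively. Expand $J_d^{(p,q)}$ in monomials and apply \eqref{mult} to each product $u_l^a\,h_1\,u_r^j\,h_2\,u_s^{a'}$. This gives $\Phi(h)=\Phi(h_1)\Phi(h_2)\mathcal R_v$, where $\mathcal R_v$ is a polynomial of degree at most $d$ in $X_l,X_r,X_s$.

To compute it take $\zeta=x_l$, so that the terms with $a>0$ vanish. The remaining terms are those of
\[
J_d^{(p,q)}(u_r,u_s-u_r)=(-1)^d(p)_d\sum_{j=0}^d\frac{(-d)_j(d+p+q-1)_j}{j!\,(p)_j}\,u_r^ju_s^{d-j}.
\]
In them $u_r^ju_s^{d-j}$ is replaced by $\prod_{i=0}^{j-1}(X_r-\lambda_r(z+i))\prod_{i=j}^{d-1}(X_s-\lambda_s(z'+i))$. Since $X_r-\lambda_r(\zeta)=-(\zeta-x_r)(\zeta+x_r+\beta_r-1)$, the sum is the stated series. Induction on the tree gives the product, and $\deg P_y=|y|$ forces $\deg\mathcal R_v=d$.

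(b) Choose a vertex $v$ whose set of leaves $D$ is not an interval and is minimal with this property. Its branches $D_1<D_2$ are intervals, and some leaf $j$ lies strictly between them. Let $v'$ be the lowest vertex above both $v$ and $j$, with branches $C\supset D$ and $C'\ni j$. Give $v$ and $v'$ the label $1$. Then $h_y=\pm\varphi\psi$, where
\[
\varphi=\sum_r\varphi_rt_r=b_{D_2}t_{D_1}-b_{D_1}t_{D_2},\qquad
\psi=\sum_r\psi_rt_r=b_{C'}t_C-(b_C+2)t_{C'} .
\]
Put $\theta_r=X_r-X_{r-1}$ and $\Theta=\theta_1+\dots+\theta_m$, so that the variables range over the hyperplane $\Theta=\lambda_m(N)$. From \eqref{Phi},
\[
\Phi(t_rt_s)=\theta_r(\theta_s-b_s)\quad(r<s),\qquad \Phi(t_r^2)=\theta_r^2-\beta_r\theta_r+b_rX_{r-1}.
\]
Therefore $\pm P_y=\varphi(\theta)\psi(\theta)-\Gamma(\theta)$, with the linear form
\[
\Gamma(\theta)=\beta_m\sum_r\varphi_r\psi_r\theta_r-\sum_{r<s}b_s(\varphi_r-\varphi_s)(\psi_r-\psi_s)\theta_r ,
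\]
which does not depend on $N$.

We record three facts. First, $\varphi$, $\psi$ and $\Theta$ are linearly independent, as one sees by comparing their coefficients on $D_1$, $D_2$ and $C'$. Second, at $\theta=(b_1,\dots,b_m)$ we have $\varphi=0$, $\psi=-2b_{C'}\ne0$ and $\Gamma=0$; the last follows because $\psi_r$ is constant on $D$. Third, the coefficient of $\theta_j$ in $\Gamma$ is $b_{D_1}b_{D_2}(b_C+b_{C'}+2)\ne0$, whereas $\varphi_j=0$.

If $P_y$ is reducible, then $\pm P_y=(\varphi-c_1)(\psi-c_2)$ on the hyperplane. Hence
\[
\Gamma=c_2\varphi+c_1\psi+c_0\Theta,\qquad c_0\lambda_m(N)=-c_1c_2 .
\]
By the first fact, $c_0,c_1,c_2$ do not depend on $N$. If $c_0=0$, the second fact gives $c_1=0$, and this contradicts the third. So $c_0\ne0$, and $N$ is a root of a fixed quadratic polynomial.
\end{proof}

Take for $\tau$ the tree that couples $1$ with $2$, then adds $3$, and so on. Then $l=0$, $s=r+1$ and $d_2=0$ at every vertex, and (a) is Tratnik's product \cite{Trat,GI}. For $n=4$ it is the formula of \cite{Post}, whose parameters are our $\beta_r-1$.

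\subsection{Duality and bispectrality}

Every family in Theorem~\ref{formula} is bispectral. The operators $L_D$ of $T'$, written in the basis of $T$, are $n-2$ commuting difference operators with the $P_y$ as eigenfunctions, after conjugation by the vacuum row. The operators $L_S$ of $T$, written in the basis of $T'$, give $n-2$ recurrence relations. By Lemma~\ref{shift} and its analogue for $T$, each of them shifts every level by at most one. The dual family need not be polynomial, however.

\begin{corollary}\label{dual}
Assume {\rm(iii)}. The pair $(T',T)$ is also polynomial if and only if, possibly after reversing the order of the leaves of $T$, the sets of leaves below the vertices of $\tau$ are
\[
\{1,\pi(2)\}\subset\{1,\pi(2),\pi(3)\}\subset\dots\subset\{1,\dots,m\}
\]
for a permutation $\pi$ of $\{2,\dots,m\}$. Among these $(n-2)!$ trees only the one with $\pi=\mathrm{id}$, which gives Tratnik's polynomials, is an interval tree.
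\end{corollary}

\begin{proof}
The cherries of $T$ are $\{\alpha,1\}$ and $\{m,\omega\}$, and reversal exchanges them. Every inner edge of $T'$ separates $\alpha$ from $1$ exactly when the leaf $1$ lies below every vertex of $\tau$. Now apply Theorem~\ref{main} to $(T',T)$. The sets displayed are all intervals only for $\pi=\mathrm{id}$.
\end{proof}

For $n=4$ the two permutations give the Tratnik and the Griffiths polynomials of Racah type \cite{CFGRVZ}. For every $n$ and generic parameters, Theorem~\ref{product} shows that Tratnik's family is the only one that is both a product and polynomial in both directions.

\subsection{Arbitrary pairs of schemes}

Part of the polynomial structure survives for every pair. Let $T$ be arbitrary and let $\{\alpha,\omega\}$ be any cherry of $T'$. Suppose the path from $\alpha$ to $\omega$ in $T$ has $m$ vertices, and let $D_1,\dots,D_m$ be the branches leaving it. Let $X_r$ be the variable of $\{\alpha\}\cup D_1\cup\dots\cup D_r$. Write $k^*$ for the labels of $k$ off the path and $|k^*|$ for their sum. As before, $|y|$ is the sum of the labels of $y$ away from the cherry.

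\begin{proposition}
There are a nowhere vanishing function $g$ and polynomials $P_{y,k^*}$ of degree at most $|y|-|k^*|$ such that
\[
U(y,k)=g(k)\,P_{y,k^*}\big(X_1(k),\dots,X_{m-1}(k)\big).
\]
In particular $U(y,k)=0$ when $|k^*|>|y|$.
\end{proposition}

\begin{proof}
Use the reduced model at $\alpha$ and put $u_r=t_{D_1}+\dots+t_{D_r}$. Let $f_{k^*}=f_1\cdots f_m$ be the product \eqref{basis} over the vertices off the path, so that $f_r$ is harmonic in the variables of $D_r$. The vector $v_{k^*}=f_{k^*}t_\omega^{N-|k^*|}$ is a combination of the $e_k$ with the given $k^*$. Let $g(k)$ be its coordinates.

As in \eqref{vy}, $e'_y$ is a nonzero multiple of $h_yt_\omega^{N-|y|}$. By \eqref{fischer}, $h_y=\sum_{k^*}f_{k^*}F_{k^*}(u_1,\dots,u_m)$, with $F_{k^*}$ homogeneous of degree $|y|-|k^*|$. The derivation of \eqref{raise} still applies in the presence of the harmonic factors $f_{r+1},\dots,f_m$. In it $\lambda_r$ is now evaluated at the degree in the variables of $D_1\cup\dots\cup D_r$, and $\gamma$ at the degree in all variables other than $t_\omega$. It follows that $f_{k^*}F_{k^*}t_\omega^{N-|y|}$ is obtained from $v_{k^*}$ by applying a polynomial of degree at most $|y|-|k^*|$ in the operators of $X_1,\dots,X_{m-1}$. Taking coordinates gives the formula. Since $U$ is invertible, $g$ has no zeros.
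\end{proof}

Thus all $3nj$ symbols of the positive discrete series are vector-valued polynomials in the variables along such a path, with components indexed by $k^*$. Condition (iii) is the case of a single component.

\section{Conclusions}\label{s5}

We have determined when the recoupling coefficients of $n$ copies of $\su$ form a system of orthogonal polynomials. The answer depends only on the two trees, and not on $N\geq2$ or on the lowest weights. The polynomials are the images under the map \eqref{Phi} of the tree bases of Jacobi polynomials. The family found in \cite{Post} and its extension to all $n$ are singled out among them by a product formula together with a polynomial dual.

Some questions are left open. Theorem~\ref{main} holds for all admissible parameters, but its strengthening to higher degrees, Theorem~\ref{blowup}, is proved only for generic ones. The Hamiltonian \eqref{H} also separates in ellipsoidal coordinates, which do not come from coupling schemes and are not covered here. Finally, the proof of necessity uses the linear relations among the intermediate Casimir operators, so a classification for $U_q(\su)$ would need a different argument.

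\end{document}
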